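# Space representation and lifetime of stochastic processes with many delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a stochastic time series with any number of long delays is a local process on a lattice whose dimension is set by the short integer relations among the delays. For the update rule of directed bond percolation we prove that the series has a transition exactly at the critical point of this lattice, and we determine its lifetime on both sides, uniformly in the delays. In the active phase the logarithm of the mean lifetime equals, up to an explicit error, a surface tension which is a convex function of the delays. The density and the autocorrelation function converge to those of directed percolation.

## I. Introduction

Systems with long delayed feedback often behave like spatially extended ones [1]. Delays of widely different magnitude produce several spatial dimensions [2], and there is numerical evidence for a transition of the directed percolation (DP) class in a noisy bistable system with delay [3]. Dahmen, Hinrichsen and Kinzel [4] mapped a series with two coprime delays $k<n$ onto a planar process with shifted boundary conditions. From this map and from simulations they concluded that the critical behavior of a DP rule is independent of $k$.

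Rigorous results on lifetimes concern ordinary boundary conditions. For the contact process the exponential rate of the lifetime is known to exist on intervals [5], on cubes [6] and on several random graphs [7]. Closest to our setting, Hartarsky and Szabó [8] treat oriented site percolation with arbitrary steps. On tori with equal sides they obtain an exponential law and the order of the logarithm of the lifetime. Continuity of the critical point under local limits is known for unoriented percolation [9].

In this paper we treat any number of delays with arbitrary ratios. The resulting tori are twisted in time, may be arbitrarily elongated, and need not have reflection symmetry. Our main result, Eq. (11), gives the exact exponential rate of the lifetime for all of them, throughout the active phase and with a power-law error. It rests on a rearrangement inequality, Eq. (15). Proofs are given in the appendices.

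## II. Lifting of the time series

Consider a series
$$x_t=f(x_{t-\tau_1},\dots,x_{t-\tau_m};\xi_t),\qquad t\ge1, \tag{1}$$
with independent, identically distributed noise $\xi_t$ and $m\ge2$ positive integer delays. Let $n=\max_i\tau_i$. A common divisor of the delays only splits the series into noninteracting subseries, so we assume $\gcd(\tau_1,\dots,\tau_m)=1$.

The map $v\mapsto\tau\cdot v$ sends $\mathbb Z^m$ onto the time axis, with kernel
$$\Lambda=\{v\in\mathbb Z^m:\tau\cdot v=0\}. \tag{2}$$
Hence $y_v=x_{\tau\cdot v}$ is a one-to-one relabeling of the series by $\mathbb Z^m/\Lambda$, and
$$y_v=f(y_{v-e_1},\dots,y_{v-e_m};\xi_{\tau\cdot v}). \tag{3}$$
All couplings now join nearest neighbors. This labeling is familiar from multi-loop networks [10]. For $\tau=(n,k)$ it gives the cylinder $\mathbb Z^2/\mathbb Z(k,-n)$, which is the lattice of Ref. [4].

## III. $D$-dimensional representation

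With three or more delays some relations in $\Lambda$ may stay short as $n$ grows, and these reduce the dimension.

Fix a subgroup $\Gamma\subset\mathbb Z^m$, orthogonal to some vector with positive entries, such that $G=\mathbb Z^m/\Gamma\cong\mathbb Z^D$ with $D\ge2$. Let $g_i$ be the image of $e_i$ in $G$. We call a delay vector *admissible* if it is orthogonal to $\Gamma$, and put
$$R=\min\{|v|_1:\ v\in\Lambda\setminus\Gamma\}. \tag{4}$$
The relations $\tau_je_i-\tau_ie_j$ cannot all lie in $\Gamma$, so $R\le2n$.

*Distance* will always mean the least number of steps $\pm g_i$ in $G$, or of steps $\pm\tau_i$ on the time axis. We write $|z|$ for the distance from $0$ to $z\in G$, and $B(\cdot,r)$ for balls. The map $z\mapsto t+\tau\cdot z$ is injective on subsets of $G$ of diameter less than $R$. Up to this scale the series is therefore a local process on $G$.

This covers all large-delay limits: *every sequence of delay vectors with $n\to\infty$ has a subsequence which is admissible for one fixed $\Gamma$ and has $R\to\infty$.* To see this, choose a subsequence along which each $v$ is eventually inside or eventually outside $\Lambda$. Let $\Gamma$ consist of the vectors of the first kind. This group is finitely generated, so eventually $\Gamma\subset\Lambda$, and $R\to\infty$ by construction. The quotient is torsion free. Its rank is at least two, since otherwise $\tau$ would eventually be constant.

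As an example, $\tau=(s^2,s^2+1,s^2+s)$ has no nonzero relation shorter than $s$, so that $\Gamma=0$ and $D=3$. The delays $(s^2,s^2+1,s^2+2)$ have the same limiting ratios, but $\Gamma=\mathbb Z(1,-2,1)$ and $D=2$. For two delays one always has $\Gamma=0$ and $R=n+k$.

## IV. Directed percolation rule with arbitrary delays

Let $x_t\in\{0,1\}$, with $x_t=1$ for $t\le0$ and
$$P(x_t=1\mid\text{past})=1-(1-p)^{x_{t-\tau_1}+\dots+x_{t-\tau_m}}. \tag{5}$$
For $m=2$ this is the rule studied in Ref. [4]. Equivalently, each bond from a tail $t$ to a head $t+\tau_i$ is open independently with probability $p$, and $x_t=1$ if an open path leads from $(-\infty,0]$ to $t$. The *lifetime* $T$ is the last time at which $x_t=1$.

Bonds from $z$ to $z+g_i$ define DP on $G$. Let $\theta(p)$ be its survival probability and $p_c$ its critical point. We write $A\to B$ if an open path leads from $A$ to $B$, and set $\kappa=-\ln(1-p)$. Throughout, $m$, $\Gamma$ and $p\in(0,1)$ are fixed. The positive constants $c,C$ may change from line to line but never depend on $\tau$.

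### A. Lifetime

For sets of sites $A\subset A'$ define the cost of a cut by
$$\Phi(A,A')=-\ln P(A\not\to\text{complement of }A'). \tag{6}$$
Let $\Phi_L$ be this quantity for paths inside the box $W_L=\{0,\dots,L-1\}^D\subset G$. For $a\in[0,\infty)^m$ orthogonal to $\Gamma$ put
$$\Sigma_L(a,N)=L^{-D}\int_{\mathbb R}\Phi_L\big(\{a\cdot z\le s\},\{a\cdot z\le s+N\}\big)\,ds. \tag{7}$$
The *surface tension* is
$$\sigma(a)=\lim_{N\to\infty}\lim_{L\to\infty}\Sigma_L(a,N). \tag{8}$$
A surface tension for oriented percolation was used earlier to study large finite clusters [11]. For $\max_ia_i=1$ we also need the inverse correlation length
$$\lambda(a)=-\lim_{s\to\infty}s^{-1}\ln P\big(0\to\{z\in G:a\cdot z\ge s\}\big). \tag{9}$$
Both functions are properties of the infinite lattice alone.

**Theorem.** *The following statements hold as $R\to\infty$, uniformly over admissible delays.*

- *For $p<p_c$ the function $\lambda$ is positive and continuous, and*
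$$\frac{\lambda(\tau/n)\,T}{n\ln n}\longrightarrow1\quad\text{in probability.} \tag{10}$$

- *For $p>p_c$ and all sufficiently large $R$,*
$$\big|\ln\langle T\rangle-\sigma(\tau)\big|\le C\,n\,R^{-1/(2D)}\ln R. \tag{11}$$
*The function $\sigma$ is continuous, convex and homogeneous of degree one, with*
$$c\max_ia_i\le\sigma(a)\le\kappa\sum_ia_i. \tag{12}$$
*Moreover, for every $s\ge0$,*
$$P(T>s\langle T\rangle)\longrightarrow e^{-s}. \tag{13}$$

For two delays the threshold is thus that of the square lattice for every $k$ coprime to $n$, from $k=1$ to $k=n-1$, and
$$\ln\langle T\rangle=\sigma(n,k)+O(n^{3/4}\ln n).$$
The rate itself does depend on the short delay. For $p$ close to one we show that
$$\sigma(a)\ge(\kappa-\ln C_m)\sum_ia_i, \tag{14}$$
where $C_m$ depends only on $m$. Hence $\sigma(1,1)/\sigma(1,0)\to2$ as $p\to1$.

The key to Eq. (11) is that half-lines are the easiest sets to disconnect. If $A\subset A'\subset\mathbb Z$ differ from $(-\infty,0]$ in finitely many sites, then for all delays and all $p$
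$$P(A\not\to\mathbb Z\setminus A')\le P\big(T\le|A'\setminus A|\big). \tag{15}$$
This allows us to replace a curved cut of the cylinder by a flat one, whatever the shape of the cylinder.

### B. Density and autocorrelation function

The stationary state of DP on $G$ is the field with $\eta_z=1$ if open paths of every length end at $z$, and $\eta_z=0$ otherwise. Let $p>p_c$ and $R\to\infty$, and choose times with $t/n\to\infty$ and $t/\langle T\rangle\to0$. Then for every finite $V\subset G$
$$(x_{t+\tau\cdot z})_{z\in V}\longrightarrow(\eta_z)_{z\in V}\quad\text{in distribution.} \tag{16}$$
In particular $\langle x_t\rangle\to\theta(p)$ and
$$\langle x_tx_{t-\tau\cdot z}\rangle-\langle x_t\rangle^2\longrightarrow\langle\eta_0\eta_z\rangle-\theta(p)^2. \tag{17}$$
The covariance of two such times tends to zero if their distance diverges.

Spikes of the autocorrelation function, as observed in Ref. [4], can therefore persist only at the lags $\tau\cdot z$, and their heights are DP correlations. These limits do not involve $\tau$. Any exponent describing them as $p\downarrow p_c$ is that of DP on $G$.

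## V. Discussion

The threshold, the density and the correlations depend on the delays only through their short integer relations. The lifetime depends in addition on their ratios, through a convex function. For $\Gamma=0$ this function is symmetric, so at a fixed sum of the delays the rate is smallest when their ratios tend to one.

We make no claim about the lifetime exactly at $p_c$, and the constant in Eq. (11) is not controlled as $p\downarrow p_c$. It would be interesting to describe the crossover between Eqs. (10) and (11).

## Appendix A: Proof of the rearrangement inequality

We first prove a submodularity property and then sort translates.

Write $q(A,B)=P(A\not\to B)$ for percolation on a finite directed graph, with $q=0$ if the sets meet. Then
$$q(A_1,B_1)\,q(A_2,B_2)\le q(A_1\cup A_2,B_1\cap B_2)\,q(A_1\cap A_2,B_1\cup B_2). \tag{A1}$$
This is a form of the inequalities of van den Berg, Häggström and Kahn [12], and we recall their induction on the number of sites.

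We may assume that the left side is positive. If both intersections are empty, the right side is one. Otherwise, reversing all bonds if necessary, let $Z=A_1\cap A_2\ne\emptyset$. The set $W$ of sites outside $Z$ reached by one open bond from $Z$ has a product law $\mu$. For the four pairs in (A1),
$$q(A,B)=\sum_W\mu(W)\,q'\big((A\setminus Z)\cup W,B\big),$$
where $q'$ refers to the graph without $Z$. Put $\tilde A_j=A_j\setminus Z$. Induction and monotonicity give
$$\prod_{j=1,2}q'(\tilde A_j\cup W_j,B_j)\le q'(\tilde A_1\cup\tilde A_2\cup W_1\cup W_2,B_1\cap B_2)\;q'(W_1\cap W_2,B_1\cup B_2).$$
The four functions theorem [13] states that, for nonnegative functions, $f_1(W_1)f_2(W_2)\le f_3(W_1\cup W_2)f_4(W_1\cap W_2)$ for all $W_1,W_2$ implies $\sum f_1\sum f_2\le\sum f_3\sum f_4$. This yields (A1).

Thus $\Phi(X)+\Phi(Y)\ge\Phi(X\cup Y)+\Phi(X\cap Y)$ for pairs $X=(A,A')$, with the operations taken componentwise. Apply this along the comparisons of a bubble sort. The membership indicators of all sites are sorted simultaneously, so
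$$\sum_{j=1}^J\Phi(X_j)\ge\sum_{i=1}^J\Phi(X^{(i)}). \tag{A2}$$
Here each component of $X^{(i)}$ consists of the sites lying in at least $i$ of the corresponding components of the $X_j$. Such sorting underlies the convexity theory of submodular functions [14]. Unions and intersections of translates are also used to construct plane-like minimal surfaces [15].

Now let $(-\infty,-w]\subset A\subset A'\subset(-\infty,w]$ and $X_j=(A+j,A'+j)$. Only finitely many bonds matter. Write $|A\cap(-w,w]|=w+\alpha$. The number of sets $A+j$ containing $t$ is

- at least $J-2w$ for $t\le w$,
- exactly $J+1+\alpha-t$ for $w<t\le J-w$,
- at most $2w$ for $t>J-w$.

For $2w<i\le J-2w$ the first component of $X^{(i)}$ is therefore $(-\infty,J+1+\alpha-i]$. The second is the same half-line extended by $N=|A'\setminus A|$ sites. Put
$$Q(N)=P(T\le N),\qquad F(N)=-\ln Q(N).$$
Equation (A2) gives $J\,\Phi(A,A')\ge(J-4w)F(N)$, and $J\to\infty$ proves (15).

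## Appendix B: Construction of the surface tension

Call a bond *relevant* for $(A,A')$ if its tail is in $A'$ and its head is not in $A$. Every connecting path contains one made of relevant bonds. For vertex-disjoint subgraphs, called pieces, independence gives
$$0\le\Phi-\sum_{\text{pieces}}\Phi_{\text{piece}}\le\kappa\,\#\{\text{relevant bonds in no piece}\}. \tag{B1}$$

**Existence.** Split $W_{jL}$ into $j^D$ copies of $W_L$. A fraction at most $C/L$ of the bonds lies in no copy. In Eq. (7) a bond of type $i$ is relevant for a set of $s$ of length $N+a_i$. Hence
$$0\le\Sigma_{jL}-\Sigma_L\le C(N+\max_ia_i)/L.$$
Comparing $\Sigma_L$ and $\Sigma_{L'}$ with $\Sigma_{LL'}$ shows that $\Sigma=\lim_L\Sigma_L$ exists, and that $|\Sigma-\Sigma_L|$ obeys the same bound.

Like $\Sigma_L$, the function $\Sigma$ is continuous and homogeneous in $(a,N)$, and nonincreasing in $N$. Equation (B1) without pieces gives $\Sigma(a,0)\le\kappa\sum_ia_i$. So $\sigma$ exists, is homogeneous, and satisfies the upper bound in (12).

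**Convexity.** For integer $(a,N)$ and $(a',N')$ take the two families of pairs in Eq. (7), with integer $|s|\le J$ and $J$ large. A site $z\in W_L$ lies in $2J+2-(a+a')\cdot z$ first components, and in $N+N'$ more second components. The sorted family is therefore the one belonging to $(a+a',N+N')$. By (A2), $\Sigma_L$ is subadditive at integer points. By homogeneity and continuity it is subadditive everywhere. Hence $\sigma$ is convex.

**Comparison with the time series.** For large $R$ and all integers $N\ge0$,
$$|F(N)-\Sigma(\tau,N)|\le C(N+n)R^{-1/2}. \tag{B2}$$
To prove this, take $L=\lfloor c\sqrt R\rfloor$, so that $W_{L^2}$ embeds in the time axis. Give the large boxes $t+\tau\cdot W_{L^2}$, $t\in\mathbb Z$, independent uniform labels. Each site chooses the box of smallest label containing it. Divide each large box into copies of $W_L$, and keep a copy if all its sites chose that large box. The kept copies are disjoint, and their positions form a stationary set of some density $\rho$.

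At most $(L^2+2L)^D$ large boxes meet $u+\tau\cdot\{1-L,\dots,L-1\}^D$, and $L^{2D}$ of them contain $u$. If the one with the smallest label contains $u$, then $u$ lies in a kept copy. Thus $1-2D/L\le\rho L^D\le1$, and a given bond lies in no kept copy with probability at most $C/L$.

There are at most $m(N+n)$ relevant bonds. Averaging (B1) over the labels gives
$$0\le F(N)-\rho L^D\Sigma_L(\tau,N)\le C(N+n)/L,$$
which proves (B2).

Every $a$ with $\max_ia_i=1$ is a limit of vectors $\tau/n$ with $\tau$ admissible and $R\to\infty$. Indeed, one can approximate $a$ by positive rational vectors in $\Gamma^\perp$ which avoid any finite family of proper hyperplanes. Along such a sequence, for each integer $M$,
$$F(Mn)/n\longrightarrow\Sigma(a,M). \tag{B3}$$

## Appendix C: Contours

Let $p>p_c$. We use coarse graining in the spirit of Ref. [16]. Given an integer $b$, call a site a *core site* if it is the midpoint of an open path of $2b$ bonds. Appendix F proves the following.

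**Connection estimate.** *There is $z_*\in G$, with $\tau\cdot z_*\ge n$ for all admissible $\tau$, such that for large $b$ both statements below hold with probability at least $1-e^{-c\sqrt b}$.*

1. *$B(u,2b)$ contains a core site for every $u$ within distance $2b$ of $0$ or of $bz_*$.*
2. *Open paths lead from every core site of $B(0,4b)$ to every core site of $B(bz_*,4b)$.*

*This event depends only on bonds in $B(0,Cb)$.*

A time $t$ is *good* if this event holds for the bonds pulled back by $z\mapsto t+\tau\cdot z$, and *bad* otherwise. We assume that $R$ exceeds a large multiple of $b$, so that the same probability bound applies. Put $\zeta=b\,\tau\cdot z_*$ and $\Delta=4|z_*|+2$. In this appendix constants are independent of $b$.

**Definition.** Let $S\subset\mathbb Z$ be a set from which no open bond exits. Assume that $S$ is bounded above, and that it is finite or contains a left half-line. Set $\chi(t)=1$ if $B(t,2b)$ lies in $S$ or contains a core site belonging to $S$. Otherwise set $\chi(t)=0$.

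A *defect* is a site with $\chi=1$ which has a neighbor with $\chi=0$, or which is a core site outside $S$. Each defect is within distance $3b$ of both $S$ and its complement, so there are finitely many. Join defects at distance at most $\Delta b$, and call the resulting classes *contours*. Let $U^+$ be the $b$-neighborhood of a contour $U$.

The next step is a version of the cycle-space argument for connectivity of boundaries [17]. Assign the jump of $\chi$ along a bond to the contour of its endpoint with $\chi=1$. All jumps on an elementary square $t,\,t+\tau_i,\,t+\tau_i+\tau_j,\,t+\tau_j$ belong to one contour. Hence the jumps assigned to $U$ sum to zero around each square.

Their sum around any closed walk is then unchanged by translating the walk by any $\tau_i$, and so by any integer. Translating it far away shows that the sum vanishes. These jumps are therefore the increments of an integer function $\psi_U$, which is constant near each end of the time axis. With the normalization $\psi_U(+\infty)=0$ we have $\chi=\sum_U\psi_U$.

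The $\Delta b/2$-neighborhood of $U$ is connected and contains no other defects, so $\psi_U-\chi$ is constant there. It follows that $\psi_U$ takes at most two consecutive values. Call $U$ *positive* if $\psi_U$ takes the value $1$. In that case $\psi_U\in\{0,1\}$, and $\psi_U=\chi$ on this neighborhood. Call $U$ *essential* if $\psi_U(-\infty)=1$. Whenever $\chi(t)=1$, some positive contour has $\psi_U(t)=1$.

**Contours are cuts.** For a positive contour,
$$\{\psi_U=1\}\setminus U^+\ \not\to\ \{\psi_U=0\}\setminus U^+. \tag{C1}$$
An open path between these sets would have to visit $U$. Let $y$ be its site just before the first visit, and $y'$ its site just after the last. Both are core sites and neither is a defect. Since $\chi(y)=1$ we have $y\in S$, and since $\chi(y')=0$ we have $y'\notin S$. But no open bond exits $S$.

**Contours are expensive.** Let $U$ be positive and $Y=\{\psi_U=1\}\cup U^+$. Let $\mathcal B$ be the set of bad sites within distance $(|z_*|+1)b$ of $U$. We claim that $t\mapsto t+\zeta$ maps $Y\setminus\mathcal B$ into $Y\setminus U^+$.

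If $t$ is farther than $(|z_*|+1)b$ from $U$, then $\psi_U=1$ on $B(t,|z_*|b)$ and this ball misses $U^+$. Otherwise $t$ is good, and $\chi=1$ somewhere in $B(t,b)$. By statement 1, $B(t,3b)$ contains a core site in $S$. By statement 2, all core sites of $B(t+\zeta,4b)$ lie in $S$. Hence $\chi=1$ on $B(t+\zeta,2b)$, and $B(t+\zeta,b)$ contains no defect. Since $\psi_U=\chi$ at $t+\zeta$, the claim follows.

Counting sites, after truncating $Y$ far to the left if $U$ is essential, gives
$$|\mathcal B|\ge|U^+|+\zeta\,\psi_U(-\infty). \tag{C2}$$

Choose a maximal subset of $U$ with mutual distances greater than $2b$. Call it the *net* of $U$, and call its cardinality $q$ the *size* of $U$. The net is connected at range $(\Delta+4)b$. By (C2), at least $cqb^D$ bad sites lie within distance $\Delta b$ of it. Among them we can find $\lceil cq\rceil$ whose states depend on disjoint sets of bonds.

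There are at most $(Cb^D)^{2q}$ possible nets through a given site, and at most $(Cb^D)^q$ choices of these bad sites. For large $b$, therefore,
$$P\big(\text{a given site lies in the net of a positive contour of size }q\big)\le(Cb^D)^{3q}e^{-cq\sqrt b}\le e^{-qb^{1/3}}. \tag{C3}$$
Finally $|\mathcal B|\le Cqb^D$, so by (C2) an essential contour has $q\ge cn/b^{D-1}$.

## Appendix D: Proof of the results for $p>p_c$

Fix a large $b$ and take $S=\{t:x_t=1\}$. If $T\le N$, there is an essential contour in $[-3bn,N+3bn]$. By (C3),
$$Q(N)\le C(N+n)e^{-cn}. \tag{D1}$$
Together with (B3) this proves the lower bound in (12).

Call a contour *large* if $q>(\kappa m+1)n$. Since $Q(0)\ge e^{-\kappa mn}$, Eq. (C3) also gives
$$P(T\le N\text{ and some essential contour is large})\le C(N+n)e^{-n}Q(0). \tag{D2}$$

**Flattening the cut.** Let $U$ be essential and not large, and let $3b\le r\le n$. A walk of length at most $Cn$ visits its whole net. Keeping every $r$th site gives $y_1,\dots,y_j$, where $j=\lceil Cn/r\rceil$, consecutive sites are at distance at most $r$, and $U^+\subset\bigcup_iB(y_i,2r)$. Put
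$$Z=\bigcup_iB\big(y_i,(m+2)r\big).$$
Then $|Z|\le N_r:=C_1r^{D-1}n$ for some integer constant $C_1$.

Record the $y_i$ and the values of $\psi_U$ at the sites $y_i+r\,\tau\cdot v$ with $v\in\mathbb Z^m$, $|v|_\infty\le m+2$. There are at most $C(N+n)e^{Cn\ln r/r}$ records.

The record determines $\psi_U$ outside $Z$. Indeed, a site $u\notin Z$ adjacent to $Z$ has the form $y_i+\tau\cdot w$ with $|w|_1\le(m+2)r+1$. Rounding $w/r$ toward zero gives a recorded site in $B(u,mr)$. This ball misses $U$, so $\psi_U$ is constant on it. Every other site outside $Z$ is joined to such a $u$ without entering $Z$.

Thus the record determines $A=\{\psi_U=1\}\setminus Z$ and $A'=A\cup Z$. By (C1), $A\not\to\mathbb Z\setminus A'$. By the rearrangement inequality (15), this event has probability at most $Q(N_r)$. Summing over records and adding (D2), we obtain for all $N$
$$Q(N)\le C(N+n)\,e^{Cn\ln r/r}\,Q(N_r). \tag{D3}$$

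**Proof of Eq. (11).** Say that $(t,t']$ is *crossed* if $(-\infty,t]\to(t',\infty)$. Crossings of intervals separated by a gap $n$ are independent. Hence
$$P(T>N+N'+n)\le P(T>N)\,P(T>N'),\qquad\langle T\rangle\le\frac{N+n}{Q(N)}, \tag{D4}$$
where the second bound follows by iterating the first.

On the other hand $Q(\lceil2\langle T\rangle\rceil)\ge1/2$ and $\langle T\rangle\ge pn$. Insert $N=\lceil2\langle T\rangle\rceil$ in (D3) and $N=N_r$ in (D4). This gives
$$|\ln\langle T\rangle-F(N_r)|\le Cn\ln r/r. \tag{D5}$$
Next put $N=Mn$ in (D3), pass to the limit (B3), and let $M\to\infty$. For $\max_ia_i=1$ we find
$$0\le\Sigma(a,C_1r^{D-1})-\sigma(a)\le C\ln r/r. \tag{D6}$$
In particular $\sigma$ is continuous. Equations (B2), (D5) and (D6) give
$$|\ln\langle T\rangle-\sigma(\tau)|\le Cn\Big(\frac{\ln r}{r}+r^{D-1}R^{-1/2}\Big).$$
The choice $r=\lfloor R^{1/(2D)}\rfloor$ proves (11).

**Proof of Eq. (13).** Let $N,N'=O(\langle T\rangle)$ and suppose $T\le N+N'$. Since $\langle T\rangle\le n/Q(0)$, Eq. (D2) shows that large essential contours contribute probability $o(1)$. For any other essential contour, $U^+$ lies in an interval of length $w=Cn^2$. By (C1) this interval is not crossed.

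It lies in $(0,N]$, or in $(N,N+N']$, or within $2w$ time units of one of the three endpoints. The last case has probability $o(1)$ by (D1). The Harris inequality for increasing events therefore gives
$$P(T>N+N')\ge P(T>N)\,P(T>N')-o(1).$$
Together with (D4) and $n/\langle T\rangle\to0$, this shows that every limit law of $T/\langle T\rangle$ has a multiplicative tail function. Equation (D4) also gives uniform geometric tails, so the limit has mean one. This proves (13).

**Proof of Eq. (14).** Decompose the jumps of the indicator of $S$ as in Appendix C, now joining their endpoints in $S$ at range $2$. One class has $\psi(-\infty)\ge1$. Sum its jumps along each of the $\tau_i$ lines in direction $i$, for every $i$. Its number $j$ of bonds exiting $S$ then exceeds its number of entering bonds by at least $\sum_i\tau_i$.

The $j$ exiting bonds are closed, and the class has at most $2j$ bonds. There are at most $C_m^j$ such marked classes through a given site. Thus
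$$Q(N)\le(N+n)\sum_{j\ge\sum_i\tau_i}\big(C_m(1-p)\big)^j,$$
and (B3) gives (14) when $C_m(1-p)\le1/2$.

**Proof of Eq. (16).** We now let $b\to\infty$ after $R\to\infty$, so constants are again independent of $b$. It suffices to show that, with probability tending to one, $x_t$ equals the indicator that an open path of $2b$ bonds ends at $t$. These indicators are local and converge on $G$ to $\eta$. The statement about distant times follows as well.

For $t>2bn$, the event $x_t=1$ implies that such a path exists. For the converse reflect the time axis. We must bound the probability that the cluster $S$ of $0$ contains a path of $2b$ bonds from $0$ but lies in $[0,t)$. In that event $\chi(0)=1$, so some positive contour has $\psi_U(0)=1$.

If $U$ is essential, then $(-5bn,t+5bn]$ is not crossed, by (C1). This has probability $Q(t+10bn)$, which tends to zero by (13).

Otherwise $\psi_U$ vanishes at both ends, so $U$ contains sites $jn$ and $-j'n$ with $j,j'\ge0$. Their distance is at least $j+j'$ and at most $Cbq$. The net therefore meets $B(0,Cbq)$. By (C3) the probability is at most $\sum_{q\ge1}(Cbq)^De^{-qb^{1/3}}$, which vanishes as $b\to\infty$.

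## Appendix E: Proof of the result for $p<p_c$

We adapt the usual argument for logarithmic extinction times [5]. By sharpness of the transition [18], an open path of $j$ bonds starts at the origin of $G$ with probability at most $Ce^{-cj}$.

Let $u_a(s)$ be the probability in Eq. (9). Restarting a path where it first reaches level $s$ gives $u_a(s+s')\ge u_a(s)u_a(s')$. So $\lambda$ exists, $u_a(s)\le e^{-\lambda(a)s}$, and $c\le\lambda\le-\ln p$. If $|a-a'|_\infty\le\epsilon$, then
$$u_{a'}(s)\le u_a\big((1-\epsilon J)s\big)+Ce^{-cJs}.$$
For a large fixed $J$ this gives $\lambda(a')\ge(1-\epsilon J)\lambda(a)$, so $\lambda$ is continuous. By compactness we may assume $\tau/n\to a$.

Explore a cluster on the time axis, lifting each new site to $G$ along the bond by which it was reached. Distinct bonds have distinct lifts, so the cluster is dominated by the image of a cluster in $G$, as in Ref. [19]. Only the sites in $(-n,0]$ can start activity. Hence $P(T\ge sn)\le ne^{-\lambda(\tau/n)s}$, which is the upper bound in (10).

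For the lower bound fix $\epsilon>0$. Choose $s$ and $j$ so that level $s$ is reached within $j$ bonds with probability at least $e^{-(\lambda(a)+\epsilon)s}$. Far along the sequence, every time $t$ then reaches $[t+(1-\epsilon)sn,\infty)$ within $j$ bonds with at least this probability.

Repeat this step $l=\lfloor(1-\epsilon)\ln n/((\lambda(a)+\epsilon)s)\rfloor$ times, each time using fresh bonds. The chain succeeds with probability at least $n^{\epsilon-1}$ and depends on a ball of radius $jl$. Of order $n/(\ln n)^D$ sites in $(-n,0]$ have disjoint such balls. Hence $T\ge l(1-\epsilon)sn-n$ with probability tending to one, and $\epsilon\to0$ proves (10).

## Appendix F: Proof of the connection estimate

Estimates of this kind were derived for site percolation in Ref. [8], from the renormalization of Refs. [20]. We give a proof for bonds. It uses their seeds and restarts, but steers by a small increase of $p$.

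Fix one admissible delay vector and call the corresponding linear form $h:G\to\mathbb Z$ the *height*. Thus $1\le h(g_i)\le H$. Put $G_0=\ker h\neq0$ and $g=\sum_ig_i$. Let $G_+$ be the set of sums of generators $g_i$. Then $sg+u\in G_+$ whenever $|u|\le s$, and $h(G_+)$ contains all large integers. Fix $p_c<p_0<p_1<p$.

**1. Shifting a target.** There is $c_0>0$ with the following property. If $A\subset\{h\le0\}$, $B\subset\{h\ge M\}$, and $w$ is a sum of $l\le c_0M$ generators, then
$$P_{p_1}(A\to B+w)\ge P_{p_0}(A\to B)-o(1), \tag{F1}$$
uniformly as $M\to\infty$.

Obtain the $p_1$ configuration from a $p_0$ configuration $\omega$ by adding extra bonds with probability $\delta$. For $1\le j\le M/2H$, let layer $j$ consist of the bonds with tails in $2jH\le h<(2j+1)H$. Consider only paths which use at most one extra bond in each layer and none elsewhere.

Given everything else, such a connection either holds regardless of the extra bonds of a layer, or requires at least one bond from a certain set of them. Its probability therefore does not increase if the whole layer is added at once with probability $\delta$. This is Kuulasmaa's comparison [21]. Make this replacement in every layer. For $c_0=\delta/4H$, at least $l$ layers are added with probability $1-o(1)$. Let $t_1<\dots<t_l$ be the bottom heights of the first $l$ of them.

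Let $w_0=0,w_1,\dots,w_l=w$ be the partial sums of $w$. The heights $t_j-h(w_{j-1})$ are spaced by at least $H$ and divide $G$ into zones $0,\dots,l$. Translate zone $j$ by $w_j$. The images are disjoint, so pulling back the states of bonds according to their tails gives another $p_0$ configuration.

An open path from $A$ to $B$ in that configuration becomes a sequence of $\omega$-open paths from $A$ to $B+w$. At the $j$th change of zone it lacks one bond $w_j-w_{j-1}$, whose tail has height in $[t_j,t_j+H)$. The added layer supplies this bond, which proves (F1).

**2. Steering a seed.** There are $c_1,C_2>0$ such that for every $\epsilon>0$ there is a finite set $K\subset G_0$, with $0\in K$, having the following property. For large $M$ and $\ell=\lfloor c_1M\rfloor$ there is $z_0$, with $h(z_0)\ge M$ and $|z_0|\le C_2M$, such that for all $u\in G_0$ with $|u|\le4\ell$
$$P_p\big(\text{the cluster of }K\text{ contains }z_0+u'+K\text{ for some }u'\in G_0,\ |u'-u|\le\ell\big)\ge1-\epsilon. \tag{F2}$$

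Take $c_1=c_0/(4m+4)$. Cover $B(0,2M)\cap\{M\le h<M+H\}$ by $J$ subsets of diameter at most $\ell/2$, with $J$ independent of $M$. By ergodicity under $G_0$, we can choose $K$ whose $p_0$ cluster is finite with probability less than $(\epsilon/2)^J/2$.

Choose $r$, independent of $M$, so that every $y$ with $M\le h(y)<M+H$ has a companion $y'$ of height $M+r$ with $y'+K\subset y+G_+$. Write the $p$ configuration as the union of a $p_1$ configuration and an independent one. Let $\mathcal N$ be the set of $y$ such that all bonds with tails in $B(y,r)$ are open in the latter.

On survival, the number of sites reached in $M\le h<M+H$ tends to infinity. Otherwise the cluster would infinitely often have a conditional probability of dying that is bounded away from zero. For large $M$ these sites therefore miss $\mathcal N$ with probability at most $(\epsilon/2)^J$. By the Harris inequality, one of the $J$ subsets, say $B$, satisfies $P_{p_0}(K\to B\cap\mathcal N)\ge1-\epsilon/2$.

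Apply (F1) conditionally on $\mathcal N$, with $w=4\ell g+u$. Since $\mathcal N$ is stationary,
$$P_{p_1}\big(K\to(B+w)\cap\mathcal N\big)\ge1-\epsilon.$$
Reaching $y+w\in\mathcal N$ gives the seed $y'+w+K$. Thus (F2) holds with $z_0=y_0'+4\ell g$ for any fixed $y_0\in B$, because $|y'-y_0'|\le\ell/2+2r\le\ell$.

**3. Connecting two rows.** Choose $e\in G_0$ with $\ell\le|e|\le2\ell$, and let $I_l=\{2ae:a\in\mathbb Z,\ |a|\le l\}$. We show that, for suitable fixed $\epsilon$ and $M$, there is $c_2>0$ such that
$$P(X\not\to v+Y)\le Ce^{-c\min(|X|,|Y|)} \tag{F3}$$
whenever $X,Y\subset I_l$, $l\ge1$, $j\ge Cl$ and $|v-jz_0|\le c_2j$.

Put $w=(\ell+\max_{u\in K}|u|)\,g$. Choose $w'\in G_+$ of bounded length so that $h(v-2w-w')=j'h(z_0)$ with $j'$ even. The vector $v-2w-w'-j'z_0\in G_0$ has length at most $C(c_2j+1)$, and $|j'-j|$ obeys the same bound. For small $c_2$ we thus have $j'\ge j/2$, and this vector is a sum of $j'$ elements $u_i\in G_0$ of length at most $\ell$. Put $o_0=w$ and $o_{i+1}=o_i+z_0+u_i$, so that $o_{j'}=v-w-w'$.

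For $a+i$ even, call $(a,i)$ *occupied* if the cluster of $X$ contains $o_i+ae+u+K$ for some $u\in G_0$ with $|u|\le\ell$. Condition on the bonds with tails below $h(o_i)$, and choose one such seed in each occupied block of row $i$. By (F2) it occupies $(a\pm1,i+1)$ with probability at least $1-\epsilon$ for each sign. Declare attempts from unoccupied blocks successful.

The range of dependence of these attempts in $a$ is bounded independently of $\epsilon$. A field with fixed range and marginals sufficiently close to one dominates an independent field of any prescribed density below one [22]. Applying this row by row, we dominate independent planar DP with a density as close to one as we wish.

By opening boundedly many bonds, a site $2ae\in X$ occupies $(2a,0)$. Likewise any seed in $(2a,j')$ reaches $v+2ae$. These two kinds of finite-range events use bonds below $h(o_0)$ and from $h(o_{j'})$ upward, respectively. Except with probability $Ce^{-c\min(|X|,|Y|)}$, they succeed on sets of blocks $X',Y'$ with $|X'|\ge c|X|$ and $|Y'|\ge c|Y|$.

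We use two facts about planar DP at high density [23]. A set $X'$ has a finite cluster with probability at most $Ce^{-c|X'|}$. For some $\alpha>0$, the cluster of the half-row $a\le0$ fails to reach beyond $\alpha i$ in row $i$ with probability at most $Ce^{-ci}$.

Up to the error in (F3), four open paths therefore join rows $0$ and $j'$. One starts in $X'$, one ends in $Y'$, one runs from $a<-2l$ to $a>2l$, and one runs from $a>2l$ to $a<-2l$. The last two share a site. By planarity the first path meets one of them no later than that site, and the second meets one of them no earlier. Hence $X'\to Y'$, proving (F3).

**4. Restarting.** Take $X=Y=I_l$ with $l$ large and fixed, and open boundedly many bonds at both ends. This gives
$$P(0\to v)\ge c\qquad\text{for large }j\text{ and }|v-jz_0|\le c_2j/2. \tag{F4}$$
Set $z_*=J_0z_0$ with $J_0\ge12/c_2$ large. By (F4), $z_*-g\in G_+$. Hence $\tau\cdot z_*\ge n$ for all admissible $\tau$.

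Now let $l=\lfloor\sqrt b\rfloor$ and $j=Cl$, with $C$ a large integer. By (F4), any site $y$ reaches at least $cl$ sites of $y+jz_0+I_l$ with probability at least $c$.

Starting from a site $x$, divide the next $b$ heights into at least $c\sqrt b$ windows of height $jh(z_0)+H$. In each window entered by the cluster of $x$, try this event from one entry site. Stop at the first success. Each trial uses fresh bonds. Except with probability $e^{-c\sqrt b}$, either no open path of $b$ bonds starts at $x$, or $x$ reaches all of a set $x'+X$ with
$$X\subset I_l,\qquad|X|\ge cl,\qquad|x'-x|\le2b.$$
Only bonds with tails below $h(x')$ have then been examined.

The reflection $z\mapsto-z$ with reversal of bonds preserves the model. So the same search can be run backward from a site $y$, giving a set $y'+Y$. Let $x\in B(0,4b)$ and $y\in B(bz_*,4b)$. The bonds between the heights $h(x')$ and $h(y')$ are fresh, and $|y'-x'-J_0bz_0|\le12b\le c_2J_0b$. By (F3), the probability that $x$ and $y$ are core sites with $x\not\to y$ is at most $Ce^{-c\sqrt b}$. A union bound gives statement 2.

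Finally apply (F3) to two full rows with $l=\lfloor b/2|e|\rfloor$, placed sufficiently far apart. Except with probability $Ce^{-cb}$, an open path of $2b$ bonds starts in $B(u,b)$. Its midpoint is a core site in $B(u,2b)$, and a union bound gives statement 1. The number of bonds in a path is at most its gain in height, so both statements depend only on $B(0,Cb)$. This completes the proof.
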